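# Longest Queue Drop Beats e/(e−1) in Shared-Memory Switches

Claude

*Autonomous unpublished manuscript*

In a shared-memory switch, the queues of $m$ output ports are stored in one memory of size $B$. Each non-empty queue transmits one packet per step. When the memory overflows, an online algorithm has to choose which packets to drop, with the aim of maximizing the throughput. The competitive ratio of this problem, and of its standard algorithm LONGEST QUEUE DROP (LQD), has been open since 2001.

We prove that LQD is 1.575-competitive for fractional packets, and $1.575/(1-m/B)^2$-competitive for integral packets under any tie-breaking rule. The best previous bound was above 1.67. Our constant is smaller than $e/(e-1) \approx 1.582$, which Bienkowski showed to be optimal for multi-queue switches, even with fractional packets or large buffers. The shared-memory problem is therefore strictly easier in these regimes. We also show that our constant is within 0.033 of the best achievable by any online algorithm.

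## 1 Introduction

There are two classical models of a switch forwarding unit-size, unit-value packets. In a *multi-queue switch*, the queues have separate buffers and compete for one output link. In a *shared-memory switch*, they have separate links and compete for one buffer. In both models, an online algorithm loses packets because it does not know which queues will be refilled in the future.

We measure this loss by the *competitive ratio*: the supremum, over all inputs, of the throughput of the optimal offline schedule divided by the (expected) throughput of the algorithm.

For multi-queue switches, the optimal ratio is known to be $e/(e-1)$ in the fractional model, and asymptotically for large buffers [AL06, Bie11]. In this paper, we study the other model and show that its ratio is a different, smaller constant.

### 1.1 Previous Work

The algorithm LQD, proposed by Wei, Coyle and Hsiao [WCH91], resolves each overflow by dropping a packet from a longest queue. Hahne, Kesselman and Mansour [HKM01] proved that its ratio lies between $\sqrt2$ and 2. They also gave a lower bound of $4/3$ for all deterministic algorithms.

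The first upper bound below 2 by a constant is due to Antoniadis, Englert, Matsakis and Veselý [AEMV24]. Their journal paper gives 1.6918, and an arXiv version states 1.6748. Davydow and Nikolenko [DN26] repaired a step of the journal proof and obtained 1.6837.

As for lower bounds, Bochkov, Davydow, Gaevoy and Nikolenko [BDGN19] proved $\sqrt2$ for all deterministic algorithms and 1.4454 for LQD. The latter was raised to 1.4692 in [DN26].

### 1.2 Related Work

For multi-queue switches, Azar and Richter [AR05] gave a randomized algorithm with ratio $e/(e-1)+o(1)$, and Azar and Litichevskey [AL06] gave a fractional one with ratio $e/(e-1)$. Bienkowski [Bie11] proved a matching lower bound for fractional and randomized algorithms. It holds for every buffer size as the number of queues grows. Other buffer management models are surveyed by Goldwasser [Gol10].

### 1.3 Our Contribution

Our main result (Theorem 9) is that LQD is $1.575/(1-m/B)^2$-competitive for all $B>m$. It has the following consequences (see also Table 1).

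- The fractional version of LQD is 1.575-competitive for all $m$ and $B$ (Corollary 10).
- For integral packets, the bound improves on all previous ones when $B\ge 34m$, and it is below $e/(e-1)$ when $B\ge 500m$.
- By [Bie11], no algorithm for multi-queue switches can give either of the two guarantees below $e/(e-1)$. This separates the two models.

To assess how much room is left, we prove in Section 5 a lower bound of 1.5422. It holds for randomized and fractional algorithms and for arbitrarily large $B/m$.

| | Lower bound, any algorithm | Lower bound, LQD | Upper bound, LQD |
|---|---|---|---|
| Previous | $\sqrt2$ (deterministic) | 1.4692 | 1.6748 |
| This paper | 1.5422 | 1.5422 | 1.575 |

Table 1: Bounds for shared-memory switches. Our upper bound is for the fractional model, or for the integral model with $B/m\to\infty$.

We do not determine the exact ratio. We also do not improve the upper bound for integral packets when $B/m$ is small.

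### 1.4 Used Techniques

The proof has three ingredients.

First, we charge for memory usage, using *two different* price sequences, one for LQD and one for the optimal algorithm. Their totals agree up to a constant. With equal prices, our argument would require $\int_0^1 dt/(c-t)\le 1$ for the ratio $c$, that is, $c\ge e/(e-1)$. This is the familiar constant of primal-dual analyses of online matching [BJN07].

Second, we show that the configuration making this integral tight cannot occur on many overlapping windows at once. A small shift of one price sequence against the other therefore reduces the ratio. We obtain the shift as a fixed point of a monotone operator.

Third, we construct prices only for idealized queues, which are flooded for some time and then abandoned. By the minimax theorem, one pair of sequences works for all such queues simultaneously. Each actual busy period can then be compared with an idealized one chosen *after* the prices are known. The step needs the two sequences to stay close to each other. The division into busy periods and the role of a queue's last overflow also appear in [AEMV24].

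## 2 The Model

Time consists of steps $t=1,2,\ldots$. In each step, packets first arrive at arbitrary queues. The algorithm drops new or previously stored packets, so that at most $B$ remain. We say that the remaining packets are *stored at step $t$*, and queue lengths always refer to this moment. Then each non-empty queue transmits one packet. Inputs are finite, and all queues eventually drain. OPT denotes an optimal offline algorithm, and $T_A$ is the throughput of an algorithm $A$.

LQD drops a packet from a longest queue whenever more than $B$ packets are present. Arrivals may be processed together or one by one, and ties are broken arbitrarily.

Step $t$ is an *overflow step* if LQD drops a packet in it. Let $\sigma(t)$ be the maximum queue length of LQD at such a step. The memory is then full, and every queue that lost a packet in step $t$ has length at least $\sigma(t)-1$. Indeed, such a queue was a longest one just before its last loss, and the maximum length does not grow while the memory remains full.

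In Sections 3 and 4, we assume $B>m$. Hence $\sigma(t)\ge2$, and a queue that receives a packet is non-empty at that step.

We write $a^+=\max\{a,0\}$. For a sequence $\Gamma$, we let $\Gamma[i,j]=\sum_{i\le k\le j}\Gamma_k$, which is zero for $i>j$. Throughout the upper bound,
$$c=1.575\qquad\text{and}\qquad\delta=0.04 .$$

### 2.1 The Fractional Model

A fractional algorithm may drop arbitrary fractions of packets, and a queue with load $x$ transmits $\min\{x,1\}$. Arrivals and OPT remain integral. On an overflow, fractional LQD truncates all queues at the common level for which the total load becomes $B$.

## 3 Basic Building Blocks

Fix an input and a run of LQD. Let $T$ be a step after which neither LQD nor OPT stores any packet.

### 3.1 Horizons and Prices

The *horizon* of an overflow step $t$ is $h(t)=t+\sigma(t)-2\ge t$. A queue that loses a packet in step $t$ retains enough packets to transmit through step $h(t)$.

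For $1\le j\le T$, let $r(j)$ be the last overflow step $t$ with $h(t)\le j$, or 0 if there is none. The function $r$ is non-decreasing and $r(j)\le j$. We set $r(T+1)=T+1$. For $1\le s\le T$, let
$$v(s)=\max\{j\le T: r(j)\le s\}\ \ge\ s .$$

*Prices* are two non-negative sequences $\Gamma_1,\ldots,\Gamma_T$ and $\Lambda_1,\ldots,\Lambda_T$. For packets stored at step $r(j)$, LQD will pay $\Gamma_j$ and OPT will pay $\Lambda_j$. We write
$$\theta_s=\Gamma[s,v(s)]=\sum_{j:\ r(j)\le s\le j}\Gamma_j .$$

For each $d$, let $J_d$ be a random index in $\{d,\ldots,T+1\}$ such that
$$\Pr[J_d\le j]=\min\{1,\Lambda[d,j]\}\qquad\text{for } j\le T .$$
Thus $J_d$ is drawn from the first unit of $\Lambda$ starting at $d$. In particular, $\Pr[J_d=j]\le\Lambda_j$ for $j\le T$.

A *canonical period* is a pair $(f,d)$ with $d\le T$ and $1\le f\le r(d)$. It represents a hypothetical queue that is flooded from step $f$ to step $r(d)$ and that LQD keeps busy through step $d$.

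**Definition 1.** *Prices are* balanced *if*

1. *$\Gamma_j=0$ whenever $r(j)=0$,*
2. *$\theta_s\le1.1$ for all $s$, and*
3. *$|\Gamma[i,j]-\Lambda[i,j]|\le\delta$ for all $i\le j$.*

*Balanced prices are* good *if every canonical period $(f,d)$ satisfies*
$$\mathbf E[r(J_d)]-f\ \le\ \sum_{s=f}^{d}(c-\theta_s). \tag{1}$$

We construct good prices in Section 4. In the rest of this section, we show how to use them.

### 3.2 Gains and Charges

A *busy period* $P=[f,l]$ of a queue is a maximal interval of steps in which this queue is non-empty under LQD. Its length is $|P|=l-f+1$, and $T_{\rm LQD}=\sum_P|P|$. Every packet arrives during a busy period of its queue, and we say that it *belongs* to this period.

Let $x(t)$ be the length of LQD's queue at step $t\in P$. The *charge* of $P$ is
$$\operatorname{charge}(P)=\sum_{j:\ r(j)\in P}\Gamma_j\cdot\min\{x(r(j)),\ j-r(j)+1\}.$$

The *fee* of a packet transmitted by OPT is the sum of $\Lambda_j$ over all $j$ such that OPT stores it at step $r(j)$. The *gain* of $P$ is the sum of $(1-\text{fee})^+$ over the packets that belong to $P$ and are transmitted by OPT. Let
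$$\operatorname{cost}(P)=\operatorname{gain}(P)+\operatorname{charge}(P).$$

**Lemma 2.** *For balanced prices,*
$$T_{\rm OPT}\le \frac{B}{B-m}\sum_P\operatorname{cost}(P)+\delta B .$$

*Proof.* The fees sum to at most $B\cdot\Lambda[1,T]$. Hence
$$T_{\rm OPT}\le B\cdot\Gamma[1,T]+\delta B+\sum_P\operatorname{gain}(P).$$
If $\Gamma_j>0$, then $r(j)$ is an overflow step. At this step LQD stores $B$ packets, and all its queues have length at most $j-r(j)+2$. The minimum in the definition of the charge therefore omits at most one packet per queue. Thus $\sum_P\operatorname{charge}(P)\ge(B-m)\,\Gamma[1,T]$, and the lemma follows. □

### 3.3 Comparing Busy Periods with Canonical Ones

Assume that the prices are good, and fix a busy period $P=[f,l]$. Let $b$ be the last step of $P$ in which its queue loses a packet under LQD. If there is no such step, we call $P$ *lossless* and set $b=f$.

For $t\ge b$, let $k(t)$ be the number of packets of $P$ arriving after step $t$. LQD transmits all of them, so
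$$x(t)+k(t)=l-t+1\qquad\text{for } b\le t\le l. \tag{2}$$

Let $d_0=\min\{j:r(j)\ge b\}$, and let $k_j=k(r(j))$ for $j\ge d_0$. The sequence $k_j$ is non-increasing and vanishes for $j>v(l)$.

For $t\ge b$, consider the packets of $P$ that OPT transmits but does not store at step $t$. At most $t-f$ of them are transmitted before $t$, and at most $k(t)$ arrive after $t$. Moreover, for each packet, $(1-\text{fee})^+$ is at most the probability that it is not stored at step $r(J_d)$. Therefore
$$\operatorname{gain}(P)\le\mathbf E\big[r(J_d)-f+k(r(J_d))\big]\qquad\text{for all } d\ge d_0. \tag{3}$$

**Lemma 3.** *For any $d$ with $d_0\le d\le l$,*
$$\operatorname{cost}(P)\le c|P|-\big(c-\Gamma[d,v(l)]\big)(l-d)+\delta k_d-\sum_{j=d_0}^{d-1}\Gamma_j\,\big(k_j-(l-j)\big)^+ .$$

*Proof.* We have $\Pr[J_d\le j]\le\Gamma[d,j]+\delta$. Since $k_j$ is non-increasing, summation by parts gives
$$\mathbf E[k(r(J_d))]\le\sum_{j=d}^{v(l)}\Gamma_jk_j+\delta k_d .$$
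The pair $(f,d)$ is canonical. Hence, by (1) and (3),
$$\operatorname{gain}(P)\le c(d-f+1)-\sum_{s=f}^d\theta_s+\sum_{j=d}^{v(l)}\Gamma_jk_j+\delta k_d. \tag{4}$$

Next, fix $j$ with $r(j)\in P$. We compare the coefficients of $\Gamma_j$ in $\operatorname{charge}(P)$ and in $\sum_{s=f}^d\theta_s$.

- If $j<d$, the second coefficient is $j-r(j)+1$, and the first is no larger. If also $j\ge d_0$, then by (2) the first is smaller by exactly $(k_j-(l-j))^+$.
- If $d\le j\le v(l)$, the second coefficient is at least $d-r(j)+1$. By (2), the first is at most $l-r(j)+1-k_j$.

Consequently,
$$\operatorname{charge}(P)\le\sum_{s=f}^d\theta_s-\sum_{j=d_0}^{d-1}\Gamma_j\big(k_j-(l-j)\big)^++\sum_{j=d}^{v(l)}\Gamma_j\,(l-d-k_j).$$
Adding this to (4) proves the lemma. □

**Lemma 4.** *If $P$ is lossless and $\Gamma[d_0,v(l)]\le1.2$, then $\operatorname{cost}(P)\le c|P|$.*

*Proof.* Exactly $|P|$ packets belong to $P$. For $t\in P$, equation (2) gives $t-f+k(t)=|P|-x(t)$. Let $\pi_j=\Pr[J_{d_0}=j]$. We repeat the argument for (3), using the bound $|P|$ when $r(J_{d_0})>l$, and obtain
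$$\operatorname{cost}(P)\le|P|+\sum_{j=d_0}^{v(l)}(\Gamma_j-\pi_j)\,x(r(j)).$$

For each packet of $P$, the indices $j$ such that LQD stores it at step $r(j)$ form an interval $I\subseteq[d_0,v(l)]$. This packet contributes
$$\Gamma[I]-\pi[I]\le\Gamma[I]-\Lambda[I]+\big(\Lambda[d_0,v(l)]-1\big)^+\le0.2+2\delta$$
to the sum. Hence $\operatorname{cost}(P)\le1.28\,|P|$. □

**Lemma 5.** *For good prices, every busy period satisfies $\operatorname{cost}(P)\le \frac{B}{B-m}\,c|P|$.*

*Proof.* If $P$ is not lossless, then $x(b)\ge\sigma(b)-1$. By (2) and the definition of $r$,
$$d_0\le h(b)\le l-k(b). \tag{5}$$
Thus, if $d_0>l$, then $P$ is lossless and $\Gamma[d_0,v(l)]\le\theta_l\le1.1$, so Lemma 4 applies.

Assume now that $d_0\le l$. Let $d$ be the smallest index in $[d_0,l]$ such that
$$\Gamma[d,l-1]\le0.1\qquad\text{and}\qquad k_j\ge2(l-j)\ \text{ for all } d\le j<l .$$
It exists, as $d=l$ qualifies. Note that $\Gamma[d,v(l)]\le0.1+\theta_l\le1.2$. We consider three cases.

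1. *$d=d_0$.* If $P$ is lossless, Lemma 4 applies. Otherwise, (5) gives $k_d\le k(b)\le l-d$, and Lemma 3 yields $\operatorname{cost}(P)\le c|P|$.

2. *$d>d_0$ and $k_{d-1}\ge2(l-d+1)$.* By the minimality of $d$, we have $\Gamma[d-1,l-1]>0.1$. For all $j\in[d-1,l-1]$, we have $k_j-(l-j)\ge k_j/2\ge k_l/2$. Lemma 3, applied with $l$ in place of $d$, gives
$$\operatorname{cost}(P)\le c|P|+\delta k_l-0.05\,k_l\le c|P| .$$

3. *$d>d_0$ and $k_{d-1}<2(l-d+1)$.* Then $k_d\le2(l-d)+1$. As $2\delta<c-1.2$, Lemma 3 gives $\operatorname{cost}(P)\le c|P|+\delta$. The overflow step $r(l)$ lies in $P$ and has horizon at most $l$. Hence $|P|\ge\sigma(r(l))-1\ge(B-m)/m$, and so
$$\operatorname{cost}(P)\le\Big(c+\frac{\delta m}{B-m}\Big)|P|\le\frac{B}{B-m}\,c|P| .$$

This completes the proof. □

## 4 Upper Bound Construction

It remains to construct good prices. We first prove an analytic lemma, which is responsible for the improvement over $e/(e-1)$. We then use it to satisfy (1) on average, for any distribution over canonical periods. Finally, we remove the averaging.

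### 4.1 Shifting the Prices

**Lemma 6.** *Let $V:\mathbb R\to(0,\infty)$ be bounded and non-decreasing, and let*
$$g(\gamma)=\sup_{0\le t\le1+\delta}(c-t)\,V(\gamma+t).$$
*There is a non-decreasing function $G$ with $x-\delta\le G(x)\le x$ for all $x$, such that*
$$W(x):=\int_x^{x+1}V(G(y))\,dy\ \le\ g(\gamma)\qquad\text{whenever } G(x)<\gamma .$$

For $c\ge e/(e-1)$, the choice $G(x)=x$ would suffice. For our smaller $c$, we need one numerical estimate, which we state first.

For $x\in[0.15,0.65]$ and $\varphi\in[0,\delta]$, define
$$I=\ln\frac{1.575-x}{0.675},\qquad N=\ln\frac{0.675+x-\varphi}{0.575+x-\varphi},\qquad D=1-\ln\frac{0.675+x-\varphi}{0.575-\varphi}.$$
All three quantities are positive. Let $Q(x,\varphi)=IN/D$ and $\Psi_\tau(x,\varphi)=\tau D-IN$.

Table 2 specifies points $x_i$ and values $\varphi_i$. Let $\varphi^*$ be the step function equal to $\min\{\varphi_i,\varphi_{i+1}\}$ between $x_i$ and $x_{i+1}$. At a point $x_i$, either adjacent value may be used.

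| $x_i$ | .15 | .20 | .25 | .30 | .35 | .40 | .45 | .50 | .55 | .60 | .65 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^3\varphi_i$ | 25 | 30 | 32 | 32 | 32 | 29 | 26 | 22 | 18 | 13 | 8 |
| $10^5\,\Psi_{0.152}(x_i,0)\ge$ | 50 | 180 | 250 | 280 | 290 | 270 | 240 | 190 | 140 | 90 | 30 |
| $10^5\,\Psi_{0.16}(x_i,\varphi_i)\ge$ | 25 | 20 | 28 | 37 | 14 | 26 | 20 | 20 | 12 | 19 | 26 |

Table 2: The last two rows follow by direct evaluation of the logarithms.

**Lemma 7.** *For all $x\in[0.15,0.65]$ and $\alpha\in[0,1]$,*
$$Q(x,\alpha\varphi^*(x))\le0.152+0.008\,\alpha. \tag{6}$$
*Moreover,*
$$\int_{0.15}^{0.65}\frac{\varphi^*(x)\,dx}{(c-x)(c-x+\varphi^*(x))}\ \ge\ 0.008. \tag{7}$$

*Proof.* Fix $\varphi$ and $\tau\in\{0.152,0.16\}$. Let $p=0.675+x-\varphi$, $q=p-0.1$ and $a=c-x$. Differentiating with respect to $x$,
$$\Psi_\tau''=\frac{\tau}{p^2}-IN''-\frac{0.2}{pqa}+\frac{N}{a^2}.$$
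Here $N''\ge0$, $N\le0.1/q$ and $0.785\le p\le2a$. Hence $\Psi_\tau''\le\tau/p^2\le0.26$.

On an interval of length $0.05$, the function $\Psi_\tau$ can therefore fall below the smaller of its endpoint values by at most $0.26\cdot0.05^2/8<10^{-4}$. As $\Psi_\tau$ decreases with $\varphi$, Table 2 shows that $Q(x,0)\le0.152$ and $Q(x,\varphi^*(x))\le0.16$ for all $x$.

As functions of $\varphi$, both $N$ and $1/D$ are positive, increasing and convex. Thus $Q$ is convex in $\varphi$, which gives (6).

The integrand in (7) is convex on each of the ten intervals, so the midpoint rule bounds the integral from below. The ten midpoint values, multiplied by $10^4$, are at least
$$125,\ 161,\ 184,\ 199,\ 196,\ 192,\ 178,\ 160,\ 128,\ 87 .$$
They sum to 1610, so the integral is at least $0.00805$. □

*Proof of Lemma 6.* The function $g$ is non-decreasing. Let $\psi(w)=\inf\{\gamma:g(\gamma)\ge w\}\in[-\infty,\infty]$.

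The non-decreasing functions $G$ with $x-\delta\le G(x)\le x$ form a complete lattice under the pointwise order. Consider the operator that maps $G$ to the function
$$x\mapsto\min\big\{x,\ \max\{x-\delta,\ \psi(W(x))\}\big\}.$$
It is a monotone map of this lattice to itself. By the Knaster–Tarski theorem, it has a fixed point $G$.

It suffices to show that $G(x)<x$ for all $x$. Indeed, then $G(x)\ge\psi(W(x))$, so $G(x)<\gamma$ implies $g(\gamma)\ge W(x)$.

Let $\varphi(x)=x-G(x)\in[0,\delta]$ and $M(y)=V(G(y))$. If $\varphi(x)<\delta$, then $G(x)\le\psi(W(x))$, and so $g(\gamma)<W(x)$ for all $\gamma<G(x)$. In this case, we also have $0\le G(y)-G(x)<1+\delta$ for all $y\in[x,x+1]$. Letting $\gamma$ tend to $G(x)$ from below, we obtain
$$M(y)\le\frac{W(x)}{c-(y-x)-\varphi(x)+\varphi(y)}\qquad\text{if }\varphi(x)<\delta\text{ and }y\in[x,x+1]. \tag{8}$$

Suppose that $\varphi$ vanishes at some point. After translating and scaling, we may assume that $\varphi(0)=0$ and $W(0)=1$. By (8),
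$$M(y)\le\frac1{c-y+\varphi(y)}\le\frac1{c-y}\qquad\text{for } y\in[0,1]. \tag{9}$$
Let
$$\alpha=\min\Big\{1,\ \inf_{0.15\le x\le0.65}\varphi(x)/\varphi^*(x)\Big\}.$$
We show that the integral of $M$ falls short of the integral of $1/(c-y)$ on two disjoint intervals.

*The interval $[0.15,0.65]$.* Here $\varphi\ge\alpha\varphi^*$. By (9) and (7),
$$\int_{0.15}^{0.65}\Big(\frac1{c-y}-M(y)\Big)dy\ \ge\ 0.008\,\alpha. \tag{10}$$

*The interval $[0.9,1]$.* Assume that $\alpha<1$, and take $x\in[0.15,0.65]$ with $\varphi(x)<\varphi^*(x)$. Evaluate $I$, $N$ and $D$ at $(x,\varphi(x))$. We bound $M$ by (9) on $[x,0.9]$, and by (8) on $[0.9,x+1]$, omitting the term $\varphi(y)$. This gives
$$W(x)\le I+(1-D)\,W(x),$$
that is, $W(x)\le I/D$. Using (8) once more,
$$\int_{0.9}^1M(y)\,dy\le N\cdot W(x)\le Q(x,\varphi(x)).$$

Let $\varphi(x)/\varphi^*(x)$ approach $\alpha$. By (6), the integral above is at most $0.152+0.008\,\alpha$. On the other hand, $\int_{0.9}^1dy/(c-y)=\ln(27/23)>0.16$. Hence
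$$\int_{0.9}^{1}\Big(\frac1{c-y}-M(y)\Big)dy\ \ge\ 0.008\,(1-\alpha). \tag{11}$$
For $\alpha=1$, this inequality follows directly from (9).

Combining (9), (10) and (11), we obtain
$$1=W(0)\le\ln\frac{c}{c-1}-0.008=\ln\frac{63}{23}-0.008<1.0077-0.008<1,$$
a contradiction. □

### 4.2 Constructing Good Prices

We use the following form of the minimax theorem [Sio58]. If $X$ and $Y$ are compact convex subsets of Euclidean spaces, and $F$ is continuous, convex on $X$ and linear on $Y$, then $\min_X\max_YF=\max_Y\min_XF$.

**Lemma 8.** *Good prices exist.*

*Proof.* If there are no canonical periods, zero prices are good. Otherwise, since $\Pr[r(J_d)>s]=(1-\Lambda[d,v(s)])^+$, condition (1) states that
$$F_{f,d}:=\sum_{s=f}^T\big(1-\Lambda[d,v(s)]\big)^+-\sum_{s=f}^d(c-\theta_s)\ \le\ 0 .$$
Each $F_{f,d}$ is convex and continuous in the prices, and balanced prices form a compact convex set. By the minimax theorem, it suffices to prove the following. For every probability distribution $\mu$ on canonical periods and every $\varepsilon>0$, there are balanced prices with
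$$\mathbf E_\mu[F_{f,d}]\le\varepsilon cT .$$

*Step 1: survival ratios.* Let
$$n_s(j)=\varepsilon+\mu\{(f,d): f\le s,\ d\ge j\},\qquad w_s=n_s(s),\qquad \Delta_j=\mu\{(f,d):d=j\}.$$
Define $V_1=1$ and $V_{j+1}=V_j\,(1-\Delta_j/w_j)$. This sequence is positive and non-increasing.

Fix $s$ and $j\le v(s)$. Every canonical period $(f,j)$ has $f\le r(j)\le s$, and hence
$$\frac{n_s(j+1)}{n_s(j)}=1-\frac{\Delta_j}{n_s(j)}.$$
Furthermore, $n_s(j)\ge w_j$ for $j\le s$, and $n_s(j)\le w_j$ for $j\ge s$. The ratio $n_s(j)/V_j$ is therefore largest at $j=s$:
$$n_s(j)\le w_s\,V_j/V_s\qquad\text{for } 1\le j\le v(s)+1. \tag{12}$$

*Step 2: the prices of LQD.* For $s=T,T-1,\ldots,1$, let $\theta'_s=\Gamma[s+1,v(s)]$ and
$$\Gamma_s=\min\big\{(c-\theta'_s)(1-V_{s+1}/V_s),\ \ 1.1-\theta'_s\big\}. \tag{13}$$
We have $\theta'_T=0$ and $\theta'_s\le\theta_{s+1}$. By induction, $\Gamma_s\ge0$ and $\theta_s\le1.1$. If $r(s)=0$, then $\Delta_s=0$, and so $\Gamma_s=0$.

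Fix $s$, and let $R_j=V_j\,(c-\Gamma[j,v(s)])$. We claim that
$$R_j\le R_s=V_s\,(c-\theta_s)\qquad\text{if } j\le v(s)+1\text{ and }\Gamma[j,v(s)]<1.1. \tag{14}$$
To see this, note that for $i\le v(s)$,
$$R_i-R_{i+1}=(V_i-V_{i+1})\big(c-\Gamma[i+1,v(s)]\big)-V_i\,\Gamma_i .$$

- If $i\ge s$, then $\Gamma[i+1,v(s)]\le\theta'_i$. By (13), $R_i\ge R_{i+1}$.
- If $j\le i<s$, then $\theta_i\le\Gamma[j,v(s)]<1.1$, so $\Gamma_i$ equals the first term in (13). Since $\Gamma[i+1,v(s)]\ge\theta'_i$, we get $R_i\le R_{i+1}$.

These two observations prove (14).

*Step 3: the prices of OPT.* Let $\gamma_j=\Gamma[j,T]$ for $1\le j\le T+1$. Define
$$V(\gamma)=\max\{V_j:\gamma_j\le\gamma\}\quad\text{for }\gamma\ge0,\qquad V(\gamma)=V_{T+1}\quad\text{for }\gamma<0 .$$
Apply Lemma 6 to this function, and set
$$\lambda_j=\inf\{x:G(x)\ge\gamma_j\},\qquad \Lambda_j=\lambda_j-\lambda_{j+1}\ge0 .$$
As $\gamma_j\le\lambda_j\le\gamma_j+\delta$, the prices are balanced.

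*Step 4: a bound for a single step.* Fix $s$, and let $u=v(s)+1$. The function $W$ is continuous, and $G(x)<\gamma_u$ for all $x<\lambda_u$. Hence $W(\lambda_u)\le g(\gamma_u)$.

For each $t\in[0,1+\delta]$, we have $V(\gamma_u+t)=V_j$ for some $j\le u$ with $\Gamma[j,v(s)]\le t<1.1$. Thus (14) gives
$$W(\lambda_u)\le g(\gamma_u)\le V_s\,(c-\theta_s). \tag{15}$$

For $\xi\in(0,1)$, let $j(\xi)$ be the smallest $j\le u$ with $\Lambda[j,v(s)]<\xi$. Then $\lambda_{j(\xi)}<\lambda_u+\xi$, which implies $V_{j(\xi)}\le V(G(\lambda_u+\xi))$. By (12) and (15),
$$\sum_{(f,d):\,f\le s}\mu(f,d)\,\big(1-\Lambda[d,v(s)]\big)^+\le\int_0^1n_s(j(\xi))\,d\xi\le\frac{w_s}{V_s}\,W(\lambda_u)\le w_s\,(c-\theta_s).$$
Recall that $w_s=\varepsilon+\mu\{(f,d):f\le s\le d\}$. Summing over $s$ therefore yields $\mathbf E_\mu[F_{f,d}]\le\varepsilon cT$. □

### 4.3 The Competitive Ratio

**Theorem 9.** *For any $B>m$ and any tie-breaking rule, the competitive ratio of LQD is at most $1.575/(1-m/B)^2$.*

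*Proof.* By Lemmas 2, 5 and 8, every run of LQD satisfies
$$T_{\rm OPT}\le c\,\Big(\frac{B}{B-m}\Big)^2\,T_{\rm LQD}+\delta B .$$
Repeat the input $n$ times, with pauses long enough to empty the memory, and break ties identically in each copy. Both throughputs are multiplied by $n$, while the additive term is unchanged. Letting $n\to\infty$ removes this term. □

**Corollary 10.** *Fractional LQD is 1.575-competitive for all $m$ and $B$.*

*Proof.* Fix an input and an integer $K$. Multiply the memory size by $K$, replace each packet by $K$ packets, and replace each step by $K$ steps, with all arrivals in the first of them. The optimal throughput grows by a factor of at least $K$.

From any state, integral and fractional LQD resolve an overflow in the same way, up to one packet per queue. Fractional truncation and transmission depend continuously on the loads. Hence, as $K\to\infty$, the throughput of integral LQD on the scaled input, divided by $K$, converges to the throughput of fractional LQD on the original input. The corollary follows from Theorem 9. □

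## 5 A Lower Bound for All Online Algorithms

Let $c^*\approx1.5422$ be the unique root in $(1,2)$ of
$$y\ln y-(y-1)\ln(y-1)=1 .$$
With $z=1/(c^*-1)$, this equation becomes
$$(z+1)\ln(z+1)-z=z\ln z. \tag{16}$$

As in [HKM01, BDGN19], the adversary floods queues and then abandons them. In our construction, all queues start together, and the number of flooded queues decays as $1/t$.

**Theorem 11.** *For any $\varepsilon>0$ and any $R$, there exist $m$ and $B\ge Rm$ for which every online algorithm has competitive ratio at least $c^*-\varepsilon$. This includes fractional algorithms and randomized algorithms against an oblivious adversary.*

*Proof.* Choose integers $t_0\ll t_1$ and an integer $K$ divisible by $1,\ldots,t_1$. Let $m=K/t_0$ and $H=\sum_{t=t_0}^{t_1}1/t$.

Order the queues uniformly at random. In each step $t\in[t_0,t_1]$, the first $K/t$ queues are *live* and receive $B$ packets each. A queue *dies* in its last live step. For $t<t_1$, exactly $K/(t(t+1))$ queues die in step $t$. Conditioned on the input through step $t$, each live queue dies in that step with probability $1/(t+1)$.

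*The offline schedule.* Keep one packet in each live queue, with the following exception. A queue dying in step $b<t_1$ keeps enough packets to transmit through step $\lfloor(z+1)b\rfloor$.

The memory used at step $t\ge t_0$ is at most
$$\frac K{t_0}+\sum_{t/(z+1)\le b\le t}\frac{K\,\big((z+1)b-t+1\big)}{b(b+1)}\ \le\ K\big((z+1)\ln(z+1)-z+O(1/t_0)\big).$$
By (16), the schedule is feasible for $B=\lceil K(z\ln z+C/t_0)\rceil$, where $C$ is an absolute constant. For large $t_0$, we then have $B\ge Rm$.

A queue dying in step $b<t_1$ transmits at least $(z+1)b-t_0$ packets. Summing over the queues gives
$$T_{\rm OPT}\ge(z+1)KH-O(K). \tag{17}$$

*The online algorithm.* Let $\beta=1/(1+\ln z)$. In each step $t\in[t_0,t_1]$, charge the algorithm $\beta/t$ per unit of stored load. These charges sum to at most $\beta BH$. The load transmitted after step $t_1$ is at most $B$. It remains to bound the *profit*, defined as the load transmitted through step $t_1$ minus the charges.

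Consider a live queue with load $x$ at step $t<t_1$. Its profit in this step is at most $1-\beta x/t$. If it dies now, any load that it transmits in a step $t+k\le t_1$ is charged a further
$$\beta\sum_{i=1}^k\frac1{t+i}\ \ge\ \beta\ln\Big(1+\frac k{t+1}\Big)$$
per unit. It transmits at most one unit per step and at most $x$ units in total. Its later profit is therefore at most
$$(t+1)\int_0^{x/(t+1)}\big(1-\beta\ln(1+y)\big)^+dy .$$

We attribute this later profit to the step in which the queue dies. The expected profit attributed to one live queue in one step is then at most
$$1+\int_0^{\infty}\big(1-\beta-\beta\ln(1+y)\big)^+dy=1+\beta\,(z-1-\ln z)=\beta z .$$
This bound also holds in step $t_1$, as $\beta z\ge1$. There are $KH$ pairs consisting of a step and a queue live in it. Hence
$$\mathbf E[T_{\rm ALG}]\le\beta BH+\beta zKH+B=\big(z+O(1/t_0)\big)KH+O(K). \tag{18}$$

For a randomized algorithm, (18) also holds after averaging over its random bits. Some fixed ordering of the queues therefore satisfies the same bound, while (17) holds for every ordering. Taking first $t_1$ and then $t_0$ to infinity, the ratio of (17) to (18) tends to $(z+1)/z=c^*$. □
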